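\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\k{\mathbf{k}}
\def\Cat{\operatorname{Cat}}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Ribbon Partitions, Singer Orbits and\\ Rational $q$-Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong conjectured that for coprime $a$ and $b$ the Young diagrams in an $(a-1)\times b$ rectangle can be partitioned into saturated chains with $a$ elements, called {\em ribbons}. The lowest points of the ribbons would then explain the coefficients of the rational $q$-Catalan number. This was known for $a\leq 5$. We prove it for every $a$ and every $b$ above a polynomial bound in $a$, with one partition serving for all such $b$. More generally, when $n$ is polynomially large in $m$ and $\ell$, Young's lattice $L(m,n)$ splits into saturated chains with $\ell$ elements if and only if $[\ell]_q$ divides its rank generating function. We then turn to non-coprime parameters, where the rational $q$-Catalan number is replaced by a count of orbits of a Singer cycle. We prove the 2004 conjecture of Reiner, Stanton and White that these orbit counts have non-negative coefficients, and Armstrong's conjecture that they are monotone in $b$. These two results have no restriction on the size of the parameters.
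\end{abstract}

\tableofcontents

\section{Introduction}

Let $m,n\geq 0$ be integers. The Young diagrams in an $m\times n$ rectangle form the poset
\[
L(m,n)=\{y\in\ZZ^m: n\geq y_1\geq\cdots\geq y_m\geq 0\},
\]
ordered componentwise and ranked by $|y|=y_1+\cdots+y_m$. Its rank generating function is the Gaussian polynomial
\[
B(m,n)=B(m,n;q)=\sqbinom{m+n}{m}_q .
\]
An {\em $\ell$-ribbon} is a saturated chain with $\ell$ elements. An $\ell$-ribbon whose lowest point has rank $k$ contributes $q^k[\ell]_q$ to this polynomial. So if $L(m,n)$ is partitioned into $\ell$-ribbons, then $B(m,n)/[\ell]_q$ is the generating function for their lowest points. For example, $L(2,3)$ is the union of the two $5$-ribbons
\[
00<10<11<21<22\qquad\text{and}\qquad 20<30<31<32<33,
\]
which shows that $B(2,3)=[5]_q(1+q^2)$.

The motivating case is $m=a-1$, $n=b$, $\ell=a$ with $\gcd(a,b)=1$. Here the quotient is the {\em rational $q$-Catalan number}
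\[
\Cat(a,b)_q=B(a-1,b)/[a]_q .
\]
Armstrong \cite[Section 1]{armstrong} conjectured that $L(a-1,b)$ always has a partition into $a$-ribbons. He conjectured further that the partitions for different $b$ can be cut from a single periodic partition \cite[Conjecture 10.2]{armstrong}, and he verified this for $a\leq 5$. He compared the problem to Stanley's problem of symmetric chain decompositions of $L(m,n)$ \cite{stanley}, where explicit solutions have been found one value of $m$ at a time, most recently for $m=6$ \cite{wen}.

Our first theorem says that divisibility is the only obstruction in a long rectangle. Given $m$ and $\ell$, we call $n$ {\em admissible} if $[\ell]_q$ divides $B(m,n)$.

\begin{theorem}\label{thm:ribbon}
There is an absolute constant $C$ with the following property. Let $m\geq 1$, $\ell\geq 2$ and $n\geq C\max(m,\ell)^{18}$. Then $L(m,n)$ has a partition into $\ell$-ribbons if and only if $n$ is admissible. Moreover, if $n$ is admissible and $n'$ is the largest admissible number below $n$, then $L(m,n)\setminus L(m,n')$ has a partition into $\ell$-ribbons.
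\end{theorem}

\begin{corollary}\label{cor:ribbon}
For every $a\geq 2$ there is a partition of $\bigcup_b L(a-1,b)$ into $a$-ribbons such that $L(a-1,b)$ is a union of ribbons for every $b\geq Ca^{18}$ coprime to $a$. For all such $b$ we have $\Cat(a,b)_q=\sum_y q^{|y|}$, where $y$ runs over the lowest points of ribbons that satisfy $y_1\leq b$.
\end{corollary}

We do not prove Armstrong's ribbon conjecture in full. The corollary says nothing about small $b$, and our partition is not periodic.

The second half of the paper concerns the case $\gcd(a,b)>1$, where $\Cat(a,b)_q$ is no longer a polynomial. For $k\geq 0$, the replacement studied in \cite{rsw} and \cite[Section 11.2]{armstrong} is
\[
\Cat(a,b;k)_q=\frac{1}{[a+b]_q}\sum_{d\mid\gcd(a,b)}c_d(k)_q\,B(a/d,b/d;q^d),
\]
where $c_d(k)_q=\sum_{s\mid\gcd(d,k)}\mu(d/s)[s]_q$ is the $q$-Ramanujan sum. For example, $\Cat(3,3;1)_q=q+q^2+q^4$. Reiner, Stanton and White proved that these expressions lie in $\ZZ[q]$, and conjectured that the coefficients are non-negative \cite[Conjecture 10.3]{rsw}. Armstrong conjectured that they are also monotone \cite[Conjecture 11.1]{armstrong}. We prove both statements.

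\begin{theorem}\label{thm:monotone}
Let $a\geq 1$, $k\geq 0$ and $1\leq b\leq c$, with $\gcd(a,b)=\gcd(a,c)$. Then
\[
\Cat(a,b;k)_q\in\NN[q]\qquad\text{and}\qquad \Cat(a,c;k)_q-\Cat(a,b;k)_q\in\NN[q].
\]
\end{theorem}

The setting of \cite{rsw} is more general. Let $\k=(k_1,\ldots,k_r)$ be a composition of $N$ and let $M(\k;q)$ be the $q$-multinomial coefficient. We set $M(\k/e;q)=0$ unless $e$ divides every $k_i$. For $s\mid N$ define
\begin{equation}\label{eq:H}
H_s(\k;q)=\frac{1}{[s]_q}\sum_{e\mid s}\mu(e)\,M(\k/e;q^e).
\end{equation}
When $q$ is a prime power, this is the number of free orbits of $\FF_{q^s}^\times/\FF_q^\times$ on flags of $\FF_q$-subspaces of type $\k$ in $\FF_{q^N}$. Consequently, the {\em Singer cycle} $\FF_{q^N}^\times/\FF_q^\times$ has $H_{N/d}(\k/d;q^d)$ orbits with stabilizer $\FF_{q^d}^\times/\FF_q^\times$, for each $d$ dividing every $k_i$.

\begin{theorem}\label{thm:flags}
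For every composition $\k$ of $N$ and every $s\mid N$ we have $H_s(\k;q)\in\NN[q]$.
\end{theorem}

The two halves of the paper are independent. In Sections \ref{sec:cells}--\ref{sec:ribbons} we cut $L(m,n)$ into small cells that satisfy the divisibility condition separately. Most cells are easy to partition. To each remaining cell we attach a long tail, and we use the tail as a sorting network that corrects the lengths of the chains. The bound on the depth of the network follows the method of Alon, Chung and Graham \cite{acg}, with a coupling in the style of Wilson \cite{wilson}. An earlier result of a similar kind is Lonc's theorem \cite{lonc} on partitions of large Boolean lattices into chains of a fixed size, but his chains need not be saturated.

In Sections \ref{sec:semi}--\ref{sec:noncoprime} we match the terms subtracted in \eqref{eq:H} with leading monomials of semi-invariants of a binary form. The passage from unimodality to positivity of a quotient is due to Andrews \cite{andrews} and to Reiner, Stanton and White \cite{rsw}. The use of invariant theory to compare two Gaussian polynomials goes back to Reiner and Stanton \cite{rs}. The closest recent work is on a conjecture of Prellberg and Stanton \cite{amz,prellberg}; in particular, Ai, Mu and Zhu \cite{amz} also correct a Gaussian polynomial by a M\"obius sum.

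\section{Cells}\label{sec:cells}

Theorem \ref{thm:ribbon} is trivial for $m=1$, so we fix $m,\ell\geq 2$ until the end of Section \ref{sec:ribbons}. ``Ribbon'' will mean ``$\ell$-ribbon''. A finite set of diagrams is {\em balanced} if $[\ell]_q$ divides its rank generating function.

Recall that $[\ell]_q$ is the product of the cyclotomic polynomials $\Phi_d$ with $d\mid\ell$ and $d>1$. Counting cyclotomic factors in the product formula for $B(k,r)$ gives
\begin{equation}\label{eq:carry}
\Phi_d\mid B(k,r)\quad\Longleftrightarrow\quad (k\bmod d)+(r\bmod d)\geq d.
\end{equation}
Fix an admissible $n\geq\ell$. By \eqref{eq:carry}, no divisor $d>1$ of $\ell$ divides $m$. Hence every positive number congruent to $-1$ mod $\ell$ is admissible. If $\ell$ is even, then $m$ and all admissible numbers are odd.

Let $R$ be one of the two regions in Theorem \ref{thm:ribbon}, namely $L(m,n)$ or $L(m,n)\setminus L(m,n')$. Put $\nu=\lfloor n/\ell\rfloor$ and consider the intervals
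\[
I_j=\{j\ell,\,j\ell+1,\,\ldots,\,j\ell+\ell-1\}\qquad (0\leq j\leq \nu).
\]
We call $I_\nu$ the {\em top} interval and the others {\em lower} intervals. Since $n'\geq\nu\ell-1$, every point of the second region has $y_1\in I_\nu$.

A {\em cell} is a non-empty set of points of $R$ obtained by specifying the interval that contains each coordinate. If $I_j$ contains $k_j$ coordinates, then the cell is isomorphic, up to a shift of rank, to
\begin{equation}\label{eq:cell}
L(k_0,\ell-1)\times\cdots\times L(k_{\nu-1},\ell-1)\times Z .
\end{equation}
The top factor $Z$ is $L(k_\nu,r)$ or $L(k_\nu,r)\setminus L(k_\nu,r')$, where $r=n-\nu\ell$, $r'=n'-\nu\ell$, and $L(k_\nu,-1)$ is empty.

\begin{lemma}\label{lem:balanced}
Every cell is balanced.
\end{lemma}

\begin{proof}
Let $d>1$ divide $\ell$. By \eqref{eq:carry}, $\Phi_d$ divides $B(k_j,\ell-1)$ unless $d\mid k_j$. If $d\mid k_j$ for all $j<\nu$, then $k_\nu\equiv m$, $r\equiv n$ and $r'\equiv n'$ mod $d$. Since $n$ and $n'$ are admissible, $\Phi_d$ then divides the generating function of $Z$.
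\end{proof}

We call a cell {\em easy} if some lower interval contains exactly one or exactly two coordinates. The other cells are {\em hard}.

\begin{lemma}\label{lem:easy}
Every easy cell has a ribbon partition.
\end{lemma}

\begin{proof}
If one factor of a product has a ribbon partition, then so does the product. The factor $L(1,\ell-1)$ is a ribbon, so suppose that \eqref{eq:cell} has a lower factor $L(2,\ell-1)$. The points $(\ell-1,y')$ of this factor form a ribbon. Removing them leaves $L(2,p)$ with $p=\ell-2$.

Suppose that $\ell$ is odd. For $0\leq i\leq (p-1)/2$, the points $(y,y')$ with $y-y'\in\{2i,2i+1\}$ and $y+y'\leq p$ form a saturated chain with $p-2i+1$ elements. Its last point has $y=(p+1)/2+i$ and $y-y'=2i+1$. Extend the chain by raising $y'$ until it equals $y$. The resulting chains have $p+2=\ell$ elements, and they partition $L(2,p)$.

Suppose that $\ell$ is even, and let $Y$ be the product of the other factors. Partition $Y$ according to the values $\lfloor y_i/2\rfloor$ of its $m-2$ coordinates. Since $n$ and $n'$ are odd, each class is a product of chains, where a value shared by $k$ coordinates contributes a chain with $k+1$ elements. Since $m-2$ is odd, one of these chains has even size. Hence $Y$ is a disjoint union of two-element saturated chains. Finally, $L(2,p)\times\{0<1\}$ is partitioned by the ribbons
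\[
(j,0;0)<\cdots<(j,j;0)<(j,j;1)<(j+1,j;1)<\cdots<(p,j;1)
\]
for $0\leq j\leq p$.
\end{proof}

\section{Ladders}\label{sec:ladders}

Let $Q$ be a finite graded poset with rank function $\rho$. A {\em round} is a permutation of $Q$ that swaps the two ends of each edge in some matching of the Hasse diagram. We give $Q\times\ZZ$ the product order and the rank function $\rho(v)+t$.

\begin{lemma}\label{lem:ladder}
Suppose that every permutation of $Q$ is a product of $T$ rounds. Let
\[
S=\{(v,t)\in Q\times\ZZ:\alpha_v\leq t\leq\beta_v\},
\]
where all of the intervals $[\alpha_v,\beta_v]$ contain a common interval $[t_0,t_0+(\ell+1)T]$. If $S$ is balanced, then it has a ribbon partition.
\end{lemma}

\begin{proof}
We refer to the points with a given $v$ as {\em row} $v$. Define residues $s_v=\rho(v)+\alpha_v$ and $e_v=\rho(v)+\beta_v+1$ mod $\ell$. Multiplying the generating function of $S$ by $1-q$ gives
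\[
\sum_v q^{s_v}-\sum_v q^{e_v}\equiv 0 \pmod{1-q^\ell}.
\]
Thus the $s_v$ and the $e_v$ form the same multiset. Place a token with label $s_v$ on each $v$. By hypothesis, there are $T$ rounds after which the token on each $v$ has label $e_v$.

We now grow one chain up each row, beginning at $(v,\alpha_v)$. Put $t_k=t_0+(\ell+1)k$. We maintain two properties:
\begin{itemize}
\item The lowest rank of the chain through $(v,t_k)$ is congruent mod $\ell$ to the label on $v$ after $k$ rounds.
\item Every chain that has been ended has size divisible by $\ell$.
\end{itemize}
Between $t_{k-1}$ and $t_k$, a row that is not involved in round $k$ just extends its chain. Suppose that round $k$ swaps the labels on $v$ and $v'$, where $v'$ covers $v$. Let $x$ be the label on $v'$ before the swap. Among the $\ell$ integers $t_{k-1}<t<t_k$, choose the one with $\rho(v)+t+1\equiv x$.

End the chain in row $v'$ at the point $(v',t-1)$. This point has rank congruent to $x-1$, so the chain has size divisible by $\ell$. Let the chain in row $v$ step from $(v,t)$ to $(v',t)$ and continue up row $v'$. Start a new chain at $(v,t+1)$, whose rank is congruent to $x$. Every point is used once and both properties are preserved.

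After the last round, extend each chain to the end of its row. Since the label on $v$ is now $e_v$, these chains also have size divisible by $\ell$. Cut all of the chains into ribbons.
\end{proof}

\section{Routing}\label{sec:routing}

If $Q$ is connected then some value of $T$ exists, and this is already enough to prove Theorem \ref{thm:ribbon} with a weaker bound on $n$. To get a polynomial bound we need the following estimate. Its second half is the argument of \cite{acg}.

\begin{lemma}\label{lem:routing}
Let $M\geq 2$. Let $Q$ be a product of at most $M$ intervals of Young's lattice, each lying inside $L(M,M)$. Suppose that $\#Q\leq M^M$ and that $Q$ has height at most $M^2$. Then every permutation of $Q$ is a product of $O(M^{15}\log^3M)$ rounds, with an absolute implied constant.
\end{lemma}

\begin{proof}
Number the diagonals of the $M\times M$ square by $1\leq c\leq 2M-1$. Consider the following Markov chain on $Q$. Choose a factor $1\leq j\leq M$, a diagonal $c$ and a sign uniformly at random. According to the sign, add or remove a box on diagonal $c$ in factor $j$. If this is impossible within $Q$, or if there is no factor $j$, stay put. The transition matrix $P$ is symmetric.

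Give a box on diagonal $c$ the weight $w_c=c(2M-c)$. Define the distance between two points of $Q$ to be the total weight of the boxes where they differ. This is the weighted path metric on the Hasse diagram, and its diameter is at most $M^4$.

Suppose that $x$ and $y$ differ in one box, on diagonal $c$ of factor $j$, and apply the same random choice to both. The two choices $(j,c,\pm)$ make them equal. For each neighboring diagonal $c'=c\pm1$, at most one of the two choices $(j,c',\pm)$ changes the distance, and it adds at most $w_{c'}$. Indeed, exactly one of the two boundary paths has a corner on that diagonal. Every other choice acts on $x$ and $y$ in the same way. There are at most $4M^2$ choices, and $w_{c-1}-2w_c+w_{c+1}=-2$. So the expected distance drops by at least $1/(2M^2)\geq w_c/(2M^4)$.

By path coupling \cite{bd}, the total variation distance from the uniform distribution after $t$ steps is at most $M^4e^{-t/(2M^4)}$. Hence for $\tau=\lceil 2M^4\ln(2M^{M+4})\rceil$ we have
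\begin{equation}\label{eq:mix}
\frac{1}{2\,\#Q}\leq P^t(x,y)\leq\frac{3}{2\,\#Q}\qquad\text{for all $x,y$ and all $t\geq\tau$.}
\end{equation}

Every permutation is a product of two involutions, so it is enough to treat an involution. For each of its transposed pairs $(x,y)$, choose independently a random walk of length $2\tau$ from $x$, conditioned to end at $y$. By \eqref{eq:mix}, the probability that this walk is at $v$ at time $t$ is at most $3P^t(x,v)$ when $t\leq\tau$, and at most $3P^{2\tau-t}(v,y)$ when $t\geq\tau$. Since the pairs are disjoint and $P$ is symmetric, the expected number of walks that visit $v$ is at most $3(2\tau+1)$.

Put $s=18(2\tau+1)$. A sum of independent indicator variables with mean at most $s/6$ is at least $s$ with probability at most $2^{-s}$, by Chernoff's bound. Since $2^{-s}\,\#Q<1$, we can choose the walks so that every point lies on fewer than $s$ of them. Greedy coloring then divides the walks into at most $s(2\tau+1)$ classes, each consisting of disjoint walks.

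Each walk contains a path from $x$ to $y$ with at most $2\tau$ edges. The transposition of $x$ and $y$ is a product of at most $4\tau$ swaps along this path. The paths in one class can be treated in parallel, so we use $O(\tau^3)$ rounds in total.
\end{proof}

\section{Ribbon partitions}\label{sec:ribbons}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
We saw in the introduction that admissibility is necessary. So let $n$ be admissible and let $R$ be either of the two regions. Put $M=\max(m,\ell)$, let $T$ be the bound in Lemma \ref{lem:routing}, and put $h=2T+1$. For a suitable absolute constant $C$, the hypothesis $n\geq CM^{18}$ implies $\nu\geq(m+1)(2h+2)$.

Consider a hard cell. At most $m$ of the $\nu$ lower intervals are occupied, so there is a maximal run of at least $2h+1$ consecutive empty lower intervals. Choose such a run. We select an occupied interval, called the {\em origin}, and a {\em free coordinate} in it, as follows.
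\begin{itemize}
\item If some interval below the run is occupied, the origin is the interval just below the run. The free coordinate is the first (largest) coordinate in it.
\item Otherwise, the origin is the lowest occupied interval and the free coordinate is $y_m$.
\end{itemize}
Moving the free coordinate into one of the $h$ intervals of the run that are nearest to the origin gives $h$ new cells, which we call the {\em tail} of the hard cell. These are cells of $R$. Indeed, when $R=L(m,n)\setminus L(m,n')$ the free coordinate is never $y_1$, because $y_1$ lies in the top interval and $m\geq 2$.

We claim that different hard cells have disjoint tails. In a hard cell, every occupied lower interval contains at least three coordinates. Hence a tail cell has exactly one lower interval that contains a single coordinate, and this is the free coordinate. The origin is still occupied: it had at least three coordinates if it is a lower interval, and it had all $m\geq 2$ coordinates if it is the top interval. The origin lies within $h$ intervals of the free coordinate, and every other occupied interval is farther away. So we recover the hard cell by moving the free coordinate into the nearest other occupied interval. This proves the claim, and it also shows that tail cells are easy.

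Let $S$ be the union of a hard cell and its tail. It is balanced by Lemma \ref{lem:balanced}. Write a point of $S$ as $(v,t)$, where $t$ is the free coordinate and $v$ is the list of the other coordinates. Then $v$ ranges over the poset $Q$ obtained from \eqref{eq:cell} by deleting one coordinate from the factor of the origin. After discarding one-point factors, $Q$ satisfies the hypotheses of Lemma \ref{lem:routing}.

For each $v$, the values of $t$ form an interval of integers that contains the $h$ intervals used by the tail. These consist of $\ell h\geq(\ell+1)T+1$ consecutive integers. Therefore $S$ has a ribbon partition by Lemma \ref{lem:ladder}.

Every cell that lies in none of the sets $S$ is easy, so it has a ribbon partition by Lemma \ref{lem:easy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ribbon}]
Take $m=a-1$ and $\ell=a$. By \eqref{eq:carry}, the admissible numbers are those coprime to $a$. Let $b_1<b_2<\cdots$ be the admissible numbers that are at least $Ca^{18}$. Apply Theorem \ref{thm:ribbon} to $L(a-1,b_1)$ and to each difference $L(a-1,b_{i+1})\setminus L(a-1,b_i)$.
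\end{proof}

\section{Semi-invariants}\label{sec:semi}

We now begin the proofs of Theorems \ref{thm:monotone} and \ref{thm:flags}. For a polynomial $F$, let $\delta F(i)$ denote the coefficient of $q^i$ in $(1-q)F$. If $F=[s]_qH$ for a polynomial $H$, then $(1-q)F=(1-q^s)H$. So the coefficient of $q^j$ in $H$ has the two expressions
\begin{equation}\label{eq:twoways}
\sum_{r\geq 0}\delta F(j-rs)=-\sum_{r\geq 1}\delta F(j+rs).
\end{equation}

Fix $n\geq 1$ and consider the ring $\QQ[z_0,\ldots,z_n]$, where $z_i$ has degree $1$ and weight $i$. A {\em semi-invariant} is an element of the kernel of the derivation
\[
D=\sum_{i=1}^n i\,z_{i-1}\frac{\partial}{\partial z_i}.
\]
Semi-invariants form a subring. Let $\gamma_k(w)$ be the dimension of the space of semi-invariants of degree $k$ and weight $w$, and write $B_k=B(n,k)$. The Cayley--Sylvester theorem \cite{sylvester} says that $\gamma_k(w)=\delta B_k(w)$ for $w\leq nk/2$, and that $\gamma_k(w)=0$ for $w>nk/2$. Together with the symmetry of $B_k$, this gives
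\begin{equation}\label{eq:sylvester}
\delta B_k(i)\leq\gamma_k(i)\ \text{ for all $i$},\qquad
\delta B_k(i)=-\gamma_k(nk+1-i)\ \text{ for $i\geq nk/2+1$}.
\end{equation}

The monomials of degree $k$ correspond to partitions $\lambda$ with at most $k$ parts, each at most $n$. We write $z_\lambda=z_{\lambda_1}\cdots z_{\lambda_k}$, padding with zeros. The {\em leading monomial} of a homogeneous polynomial is the one whose partition is lexicographically smallest. Leading monomials multiply. The {\em length} of a partition is its number of non-zero parts. We call $\lambda$ {\em good} if $z_\lambda$ is the leading monomial of a semi-invariant whose degree is the length of $\lambda$.

Part (b) of the next lemma is classical; see \cite{kp} for a modern account of the subject.

\begin{lemma}\label{lem:good}\
\begin{enumerate}
\item[(a)] The multiset union of good partitions is good.
\item[(b)] If $\lambda_1=\lambda_2\geq 1$ and $|\lambda|\leq n$, then $\lambda$ is good.
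\item[(c)] The partition $(2,2,2)$ is good when $n=5$, and $(4,4,3)$ is good when $n=10$.
\item[(d)] For $b<c$, the number of good partitions of $w$ with length in $(b,c]$ is at most $\gamma_c(w)-\gamma_b(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because leading monomials multiply.

For (b), let $w=|\lambda|$ and work in degree equal to the length of $\lambda$. Given a partition $\kappa$ of $w-1$, let $\kappa^+$ be obtained by adding $1$ to its first part. This part is at most $n$, because $w\leq n$. Then $Dz_{\kappa^+}$ is a non-zero multiple of $z_\kappa$ plus monomials with first part $\kappa_1+1$. By downward induction on $\kappa_1$, each $z_\kappa$ is the image under $D$ of a combination of monomials with first part greater than $\kappa_1$. Since $\lambda_1=\lambda_2$, every monomial of $Dz_\lambda$ has first part $\lambda_1$. So we obtain a semi-invariant by adding to $z_\lambda$ some monomials with first part greater than $\lambda_1$.

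In (c) we have $w=n+1$. Apply (b) with one extra variable $z_w$. The only monomial that involves it is $z_0^2z_w$, and we remove this term as follows. The quadratic $A_{2s}=\sum_i(-1)^i\binom{2s}{i}z_iz_{2s-i}$ is a semi-invariant. If $E$ is the derivation with $Ez_i=z_{i+1}$, then $DE-ED$ multiplies each monomial by its degree. Hence
\[
z_0A_6\qquad\text{and}\qquad z_0\,EA_{10}-2z_1A_{10}
\]
are cubic semi-invariants of weights $6$ and $11$. Each contains $z_0^2z_w$ with coefficient $2$. Their monomials have first part at least $3$ and at least $5$, respectively. So subtracting a multiple of the appropriate one removes $z_0^2z_w$ without changing the leading monomial.

For (d), recall that the dimension of a space of homogeneous polynomials is its number of leading monomials. Multiplying by powers of $z_0$, we find two kinds of leading monomials in degree $c$: those that come from degree $b$, and those that come from good partitions with length in $(b,c]$. The first kind have length at most $b$, so there is no overlap.
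\end{proof}

\section{The M\"obius correction}\label{sec:mobius}

Let $g\geq 1$ be a divisor of $n$ or of $n+1$. For each multiple $k\geq 0$ of $g$ define
\[
f_k=\sum_{e\mid g}\mu(e)\,B(\lfloor n/e\rfloor,\,k/e;\,q^e).
\]
The term with $e=1$ is $B_k$, and the term with index $e$ has degree $\lfloor n/e\rfloor k$. In particular, $f_k-B_k$ has degree at most $nk/2$, so \eqref{eq:sylvester} gives
\begin{equation}\label{eq:upper}
\delta f_k(i)=-\gamma_k(nk+1-i)\qquad\text{for $i>nk/2+1$}.
\end{equation}
The lower half is the heart of the matter.

\begin{proposition}\label{prop:lower}
Let $0\leq b<c$ be multiples of $g$. Then $\delta(f_c-f_b)(i)\geq 0$ for all $i\leq nc/2$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of partitions with parts at most $n$ and length in $(b,c]$. For $\lambda\in\Lambda$, let $t=\lambda_1\geq 1$, and let $G$ be the product of the primes that divide $g$ and also divide the multiplicity of every non-zero part. We interpret the term with index $e$ by repeating each part of a partition $e$ times. This gives
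\[
f_c-f_b=\sum_{\lambda\in\Lambda}q^{|\lambda|}\sum_{e\mid G,\ et\leq n}\mu(e).
\]
Call $\lambda$ {\em repeated} if $G>1$ and the smallest prime factor $p$ of $G$ satisfies $pt\leq n$. If $\lambda$ is not repeated, the inner sum equals $1$. If $\lambda$ is repeated, we cancel $e$ against $pe$. The remaining terms are indexed by the integers $e$ with
\begin{equation}\label{eq:extra}
e\mid G/p\qquad\text{and}\qquad et\leq n<pet.
\end{equation}
In this situation we call $(\lambda,e)$ an {\em extra pair}. Note that $e$ is odd and $e>p$. We have shown that
\[
f_c-f_b=B_c-B_b-\sum_{\lambda\text{ repeated}}q^{|\lambda|}+\sum_{(\lambda,e)\text{ extra}}\mu(e)\,q^{|\lambda|}.
\]
For $i\leq nc/2$ we have $\delta(B_c-B_b)(i)\geq\gamma_c(i)-\gamma_b(i)$ by \eqref{eq:sylvester}. By Lemma \ref{lem:good}(d), it is therefore enough to assign distinct good partitions in $\Lambda$ to the following objects:
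\begin{itemize}
\item a partition of $|\lambda|$ to each repeated $\lambda$,
\item a partition of $|\lambda|$ to each extra pair with $\mu(e)=-1$,
\item a partition of $|\lambda|+1$ to each extra pair with $\mu(e)=1$.
\end{itemize}
A repeated partition is assigned to itself. It is a union of partitions $(s^p)$ with $ps\leq n$, so it is good.

Now let $(\lambda,e)$ be an extra pair. The part $t$ occurs at least $G\geq 2e$ times. Since $G$ divides $n$ or $n+1$, we have $n\geq 2e-1$. Since $3t\leq et\leq n$, any partition with parts at most $t$ and no multiplicity equal to $1$ is good, being a union of partitions $(s,s)$ and $(s,s,s)$. There are three cases.

{\em Case 1: $e\geq 5$.} Put $u=(e-1)/2\geq 2$. Remove $e+3$ copies of $t$ from $\lambda$ and insert the parts $(t+u,\,t+u,\,t+1)$. If $\mu(e)=-1$, also insert $e$ copies of $t-1$. If $\mu(e)=1$, also insert one copy of $t$ and $e-1$ copies of $t-1$. The size is as required, and at least $e-3\geq 2$ copies of $t$ remain. So the parts that are at most $t$ form a good partition.

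The partition $(t+u,t+u,t+1)$ has size $3t+e$. For $t=1$ this is at most $2e-1\leq n$. For $t\geq 2$ it is at most $et\leq n$, unless $(e,t)=(5,2)$. In that case the partition is $(4,4,3)$ and $n\geq 10$. So it is always good, by parts (b) and (c) of Lemma \ref{lem:good}, and hence the whole image is good.

In the image, the largest part has multiplicity $2$ and the next largest has multiplicity $1$. So the image is not repeated. These two parts determine $t$ and $e$, and hence $\lambda$.

{\em Case 2: $e=3$ and $t\geq 2$.} Here $p=2$, so all multiplicities are divisible by $6$. Replace three copies of $t$ by $(t+1,\,t+1,\,t-2)$, which is good because $3t\leq n$. The rest of $\lambda$ is also good. In the image, the largest part has multiplicity $2$ and the next largest has odd multiplicity at least $3$. So the image is not repeated, it differs from the images in Case 1, and it determines $\lambda$.

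{\em Case 3: $e=3$ and $t=1$.} Again $p=2$. Then \eqref{eq:extra} gives $n<6$, so $n=5$. Replace six copies of $1$ by $(2,2,2)$. The image is good by Lemma \ref{lem:good}(c), and it determines $\lambda$. Its largest part has multiplicity $3$, so it differs from the images in Cases 1 and 2. It is not repeated, because $3\cdot 2>n$.

In every case the length does not increase, and it decreases by less than $G$. Since $G$ divides both $b$ and the length of $\lambda$, the length remains greater than $b$. So all of the images lie in $\Lambda$.
\end{proof}

For example, take $n=5$, $g=c=6$ and $b=0$. In size $6$, the repeated partitions are $(1^6)$ and $(2,2,1,1)$, and there is one extra pair $((1^6),3)$, which is sent to $(2,2,2)$. Since $\gamma_6(6)=3$, there is no room to spare.

\section{Non-coprime parameters}\label{sec:noncoprime}

First we recall why \eqref{eq:H} is a polynomial. Let $q$ be a prime power. The stabilizer in $\FF_{q^s}^\times$ of a flag is $\FF_{q^e}^\times$ for some $e\mid s$, and the group $\FF_{q^e}^\times$ fixes exactly $M(\k/e;q^e)$ flags of type $\k$. By M\"obius inversion, the sum in \eqref{eq:H} counts the flags in free orbits of $\FF_{q^s}^\times/\FF_q^\times$. So its value is divisible by $[s]_q$ for every prime power $q$. Since $[s]_q$ is monic, it follows that $H_s(\k;q)\in\ZZ[q]$.

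\begin{proof}[Proof of Theorem \ref{thm:flags}]
We use induction on the number $r$ of parts. If $r=1$, then $H_s$ is $1$ for $s=1$ and $0$ otherwise.

Let $r=2$ and $\k=(a,c)$. Take $n=a$ and $g=\gcd(s,a,c)$ in Section \ref{sec:mobius}, so that $[s]_qH_s=f_c$. We claim that $\delta f_c(i)\geq 0$ for $i\leq nc/2$. For $g=1$ this is the Cayley--Sylvester theorem. For $g>1$ we have $f_0=0$, and the claim is Proposition \ref{prop:lower} with $b=0$. So the left side of \eqref{eq:twoways} is non-negative for $j\leq nc/2$. By \eqref{eq:upper}, the right side is non-negative for $j>nc/2$.

Let $r\geq 3$, and write $\k'=(k_2,\ldots,k_r)$ and $N'=N-k_1$. For each $e\mid s$, M\"obius inversion of \eqref{eq:H} gives
\[
M\bigl((k_1,N')/e;\,q^e\bigr)=\sum_{t:\ e\mid t\mid\gcd(s,k_1)}[s/t]_{q^t}\,H_{s/t}\bigl((k_1,N')/t;\,q^t\bigr).
\]
Multiply by $\mu(e)M(\k'/e;q^e)$ and sum over $e$. Since $[s]_q=[s/t]_{q^t}[t]_q$, we obtain
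\[
H_s(\k;q)=\sum_{t\mid\gcd(s,k_1)}H_{s/t}\bigl((k_1,N')/t;\,q^t\bigr)\,H_t(\k';q).
\]
Each $t$ divides $N'$, so all of the factors lie in $\NN[q]$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Write $P(a,b;q)=H_{a+b}((a,b);q)$. Expanding the $q$-Ramanujan sums gives
\[
\Cat(a,b;k)_q=\sum_{s\mid\gcd(a,b,k)}P(a/s,\,b/s;\,q^s).
\]
So non-negativity follows from Theorem \ref{thm:flags}. For monotonicity, it is enough to show that
\[
P(a,c;q)-P(a,b;q)\in\NN[q]
\]
when $b<c$ are consecutive among the positive integers whose gcd with $a$ equals a given number $g$. We may assume that $a\geq 2$, since $P(1,b;q)=1$.

Take $n=a-1$ in Section \ref{sec:mobius}. The identity $B(a,b)/(1-q^{a+b})=B(a-1,b)/(1-q^a)$, applied to each term of \eqref{eq:H}, shows that
\[
[a]_q\,P(a,b;q)=f_b\qquad\text{and}\qquad[a]_q\,P(a,c;q)=f_c.
\]
Thus we must show that \eqref{eq:twoways} is non-negative for $F=f_c-f_b$ and $s=a$. For $j\leq nc/2$ this follows from Proposition \ref{prop:lower}. So let $j>nc/2$, and put $d=c-b$.

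{\em Suppose that $d\geq 3$.} Let $w$ be the remainder of $-d$ mod $a$. We claim that $w\neq 1$. If $g>1$, this is because $g$ divides $w$. If $g=1$, then $b$ and $c$ are consecutive numbers coprime to $a$ that differ by at least $3$. They lie between the same two multiples of $a$, so $d\leq a-2$ and $w\geq 2$.

Hence there is a non-zero semi-invariant of degree $d$ and weight $w$. For $w=0$ take $z_0^d$. For $2\leq w\leq n$, apply Lemma \ref{lem:good}(b) to $(w/2,w/2)$ or to $((w-1)/2,(w-1)/2,1)$, and multiply by a power of $z_0$. Multiplication by this semi-invariant is injective, so $\gamma_b(i)\leq\gamma_c(i+w)$ for all $i$.

Since $nd\equiv w$ mod $a$, we can write $nd=w+ta$ with $t\geq 0$. By \eqref{eq:twoways} and \eqref{eq:upper}, the coefficient of $q^j$ in $P(a,b;q)$ is
\[
\sum_{r\geq 1}\gamma_b(nb+1-j-ra)\;\leq\;\sum_{r\geq 1}\gamma_c\bigl(nc+1-j-(r+t)a\bigr)\;\leq\;\sum_{r\geq 1}\gamma_c(nc+1-j-ra).
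\]
The last sum is the coefficient of $q^j$ in $P(a,c;q)$.

{\em Suppose that $d\leq 2$.} If $g=1$, then $F=B_c-B_b$. If $g>1$, then $F-(B_c-B_b)$ has degree at most $(a/2-1)c\leq nc/2-1$. In both cases we have $\delta F(i)=\delta(B_c-B_b)(i)$ for all $i>nc/2$. Furthermore,
\[
B_c-B_b=\sum_{k=b+1}^{c}q^k\,B(a-2,k),
\]
and the $k$-th summand is symmetric and unimodal with center $ak/2$.

If $j+a>ac/2$, then $\delta F(j+ra)\leq 0$ for all $r\geq 1$, and we use the right side of \eqref{eq:twoways}. Otherwise $j\leq ac/2-a\leq ab/2$. Then $\delta F(i)\geq 0$ for $nc/2<i\leq j$ by unimodality, and for $i\leq nc/2$ by Proposition \ref{prop:lower}. In this case we use the left side of \eqref{eq:twoways}.
\end{proof}

\section{Further questions}

\subsection{Short rectangles}

The exponent $18$ in Theorem \ref{thm:ribbon} comes almost entirely from Lemma \ref{lem:routing}, and we have made no attempt to optimize it. But no improvement of that lemma can reach Armstrong's periodic conjecture. His slices of the fundamental box contain no straight row with more than $a$ points, so there is no room for a tail. A natural next problem is to partition the single cell $L(k,a-1)$ into $a$-ribbons when $\gcd(k,a)=1$ and $k\geq 3$. The proof of Lemma \ref{lem:easy} does this for $k\leq 2$.

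\subsection{Statistics for non-coprime parameters}

At $q=1$, the polynomial $\Cat(a,b;k)_q$ counts the points of $L(a-1,b)$ whose rank is congruent to $k$ mod $a$; see \cite[Section 11.2]{armstrong}. Fix $a$, $k$ and a divisor $g$ of $a$. It follows from Theorem \ref{thm:monotone} that there is a single statistic on such points whose generating function over $L(a-1,b)$ is $\Cat(a,b;k)_q$ for every $b\geq 1$ with $\gcd(a,b)=g$. Our argument does not show that the statistic can be made periodic, and it would be interesting to have a formula for it.

\end{document}
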